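\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
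\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nonumthm}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{ques}{Question}

\title[The strength of Rosendal's dichotomy]{The consistency strength of Rosendal's dichotomy for block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the analogue, for block sequences, of Mathias' question whether the Ramsey property of all sets requires an inaccessible cardinal. Over a countably infinite field, the assertion that every set of block sequences satisfies Rosendal's dichotomy is equiconsistent, in $\ZF+\DC$, with the existence of an inaccessible. The inaccessible is already needed for $\bP^1_2$ sets, and this level is optimal. The upper bound is proved by localizing the dichotomy to a full filter. It also shows that Gowers' dichotomy for Banach spaces holds for all sets in Solovay's model.
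\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Solovay \cite{Solovay} collapsed an inaccessible cardinal to obtain a model of $\ZF+\DC$ in which all sets of reals are Lebesgue measurable and have the Baire property. The same model satisfies the unrestricted form of the infinite-dimensional Ramsey theorem:

\begin{nonumthm}[Mathias \cite{Happy}]
In Solovay's model, for every $\LA\subseteq[\N]^\infty$ there is an infinite set whose infinite subsets lie either all inside or all outside $\LA$.
\end{nonumthm}

Shelah \cite{Shelah} proved that the inaccessible is necessary for measurability and unnecessary for the Baire property. Whether it is necessary for Mathias' theorem is an old question of Mathias which, as far as we know, is still open. (Another of his questions about this property was recently settled in \cite{HLZ}.)

This paper treats the same question for block sequences. Here the pigeonhole principle fails, and homogeneous sets have to be replaced by strategies in games, as Gowers \cite{Gowers} discovered in his work on the homogeneous space problem. Gowers' dichotomy is approximate. It follows from an exact one, for a countably infinite-dimensional vector space $E$ over a countable field $\F$:

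\begin{nonumthm}[Rosendal \cite{Rosendal}]
Let $\A$ be an analytic set of block sequences in $E$. Below any block sequence there is a block sequence $Y$ such that either
\begin{enumerate}[label=\rm{(\roman*)}]
\item player I can force the outcome of the asymptotic game $F[Y]$ out of $\A$, or
\item player II can force the outcome of the Gowers game $G[Y]$ into $\A$.
\end{enumerate}
\end{nonumthm}

Sets which satisfy this dichotomy, from every finite starting position, are called \emph{strategically Ramsey}. The definitions are recalled in \S\ref{sec:games}, where we also check that if all sets are strategically Ramsey, then the conclusion of Mathias' theorem holds.

\begin{problem}
What is the consistency strength of the assertion that all sets, or all projective sets, of block sequences are strategically Ramsey? In particular, can large cardinals be avoided?
\end{problem}

We know of the following earlier work. Both dichotomies fail for coanalytic sets in $\L$ \cite{LA}, and both hold for $\bS^1_2$ sets under $\MA(\aleph_1)$ \cite{BLA1} \cite{Rosendal}. Bagaria and L\'opez-Abad \cite{BLA2} obtained Gowers' dichotomy for projective sets in the L\'evy collapse of a Mahlo cardinal, and from projective determinacy. Under stronger hypotheses, such as a supercompact cardinal, the dichotomies hold for all sets in $\L(\R)$, by L\'opez-Abad \cite{LA} and Smythe \cite[Theorem 7.2]{Smythe}; see also de Rancourt \cite{dR} for an approach through determinacy. We are not aware of any previous lower bound beyond $\ZFC$.

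In \S\ref{sec:upper} we show that an inaccessible suffices.

\begin{thm}\label{thm:upper}
Let $\kappa$ be inaccessible and $H$ be $\V$-generic for $\Col(\omega,{<}\kappa)$. In $\V[H]$, for every countable field $\F$, every set of block sequences in $E$ which is definable from reals and ordinals is strategically Ramsey. Moreover, $\L(\R)^{\V[H]}$ satisfies that all sets of block sequences are strategically Ramsey.
\end{thm}

Mathias' proof rests on the fact that every infinite subset of a Mathias real is again a Mathias real. Nothing of this kind is available when $|\F|>2$, since an arbitrary real can be coded by rescaling the terms of a block sequence. We use instead the central idea of Smythe's local Ramsey theory \cite{Smythe}, which is to confine the games to a \emph{full} filter of block sequences. Fullness is the substitute for the pigeonhole principle. It guarantees that if II can answer every move from the filter, then below some member of the filter II can answer every move at all. We fix one full filter in an intermediate model and play the localized game with forcing conditions on the side.

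Our main result, proved in \S\ref{sec:lower}, is that the inaccessible cannot be removed.

\begin{thm}\label{thm:lower}
Let $\F$ be a countably infinite field.
\begin{enumerate}[label=\rm{(\alph*)}]
\item \textup{($\ZF+\DC$)} If all sets of block sequences in $E$ are strategically Ramsey, then there is no injection of $\omega_1$ into $2^\N$.
\item \textup{($\ZF+\DC$)} If all $\bP^1_2$ sets of block sequences in $E$ are strategically Ramsey, then $\L[a]\cap 2^\N$ is countable for every real $a$. In particular, $\omega_1$ is inaccessible in $\L$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:equi}
For $\F=\Q$, the following theories are equiconsistent:
\begin{enumerate}[label=\rm{(\roman*)}]
\item $\ZFC$ + there is an inaccessible cardinal;
\item $\ZF+\DC$ + all sets of block sequences are strategically Ramsey;
\item $\ZFC$ + all projective sets of block sequences are strategically Ramsey;
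\item $\ZFC$ + all $\bP^1_2$ sets of block sequences are strategically Ramsey.
\end{enumerate}
\end{cor}

The class $\bP^1_2$ cannot be replaced by $\bS^1_2$, by Rosendal's result under $\MA(\aleph_1)$ quoted above.

The proof of Theorem \ref{thm:lower} starts from the simplest consequence of fullness: a full filter contains a block sequence in the kernel of any given linear functional. We show that the dichotomy produces one block sequence which is almost contained in $\aleph_1$ prescribed kernels. Over an infinite field, a single linear equation can determine an arbitrarily long segment of a real. This makes Raisonnier's filter \cite{Raisonnier} non-meager, and that leads to a counterexample to the dichotomy. The corresponding step in \cite{Raisonnier} uses the measurability of $\bS^1_2$ sets. Linear equations were used for prediction by Blass \cite{Blass} and Brendle \cite{Brendle}, and the coding of witnesses into block sequences is due to L\'opez-Abad \cite{LA}.

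In \S\ref{sec:Banach} we deduce that an inaccessible can replace the Mahlo cardinal of \cite{BLA2}.

\begin{thm}\label{thm:Gowers}
In Solovay's model $\L(\R)^{\V[H]}$, let $B$ be an infinite-dimensional Banach space with a Schauder basis, $\A$ any set of normalized block sequences in $B$, and $\Delta>0$. Then there is a normalized block sequence $Y$ such that either
\begin{enumerate}[label=\rm{(\roman*)}]
\item no normalized block subsequence of $Y$ lies in $\A$, or
\item II has a strategy in $G^*[Y]$ for playing into $\A_\Delta$.
\end{enumerate}
\end{thm}

Our lower bound does not cover finite fields, Gowers' approximate dichotomy, or Mathias' original question. These are discussed in \S\ref{sec:last}.

We use basic descriptive set theory \cite{Kechris} throughout. Forcing is needed for the proofs only in \S\ref{sec:upper}, and \S\ref{sec:lower} can be read independently of that section. The arguments in \S\ref{sec:games}, \S\ref{sec:lower} and \S\ref{sec:Banach} are carried out in $\ZF+\DC$.

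\section{Games and trees}\label{sec:games}

Our notation mostly follows \cite{Smythe}. Let $E$ have basis $(e_n)_{n\in\N}$ over the countable field $\F$, and fix an enumeration of $E$. By a \emph{vector} we mean a non-zero element of $E$. The \emph{support} $\supp(v)$ is the set of $n$ for which $e_n$ has a non-zero coefficient in $v$, and we put
\[
h(v)=\max(\supp(v)).
\]
Write $v<w$ if $h(v)<\min(\supp(w))$. A \emph{block sequence} is a $<$-increasing sequence of vectors. The finite ones form the countable set $\bb^{<\infty}(E)$. The infinite ones form a closed subset $\bb^\infty(E)$ of $E^\N$, with $E$ discrete. We write $\vec u\sqsubseteq Z$ if $\vec u$ is an initial segment of $Z$, and we always denote the terms of $Y$ and $Z$ by $y_n$ and $z_n$.

The set of vectors in the span of $X$ is $\langle X\rangle$, and $X/n$ is the tail of $X$ formed by the terms supported above $n$. We write $Y\preceq X$ if $\langle Y\rangle\subseteq\langle X\rangle$, and $Y\preceq^*X$ if $Y/n\preceq X$ for some $n$.

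Fix $\vec x\in\bb^{<\infty}(E)$ and $Y\in\bb^\infty(E)$. In round $k$ of the \emph{Gowers game} $G[\vec x,Y]$, player I chooses some $X_k\preceq Y$ and player II then chooses $v_k\in\langle X_k\rangle$. In round $k$ of the \emph{asymptotic game} $F[\vec x,Y]$, player I chooses some $n_k\in\N$ and player II then chooses $v_k\in\langle Y/n_k\rangle$. In both games $\vec x\concat(v_0,v_1,\ldots)$ must be a block sequence, and it is called the \emph{outcome}. A strategy \emph{plays into} $\A$ if all outcomes consistent with it belong to $\A$. We omit $\vec x$ when it is empty, and we regard a strategy for I in the asymptotic game as a function $\sigma:\bb^{<\infty}(E)\to\N$.

\begin{defn}[Rosendal \cite{Rosendal}]\label{def:SR}
A set $\A\subseteq\bb^\infty(E)$ is \emph{strategically Ramsey} if for all $\vec x\in\bb^{<\infty}(E)$ and $X\in\bb^\infty(E)$ there is a $Y\preceq X$ such that either
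\begin{enumerate}[label=\rm{(\roman*)}]
\item I has a strategy in $F[\vec x,Y]$ for playing into $\A^c$, or
\item II has a strategy in $G[\vec x,Y]$ for playing into $\A$.
\end{enumerate}
\end{defn}

It is convenient to replace strategies for II by countable objects. Reductions of this kind go back to \cite{BLA1}.

\begin{defn}
\begin{enumerate}[label=\rm{(\alph*)}]
\item A set $D$ of vectors is \emph{asymptotic below $Y$} if it meets $\langle Z\rangle$ for every $Z\preceq Y$.
\item Let $T$ be a set of finite block sequences extending $\vec x$, with $\vec x\in T$, which is closed under initial segments of length at least $|\vec x|$. We call $T$ a \emph{$Y$-tree with stem $\vec x$} if for each $\vec u\in T$ the set
\[
T_{\vec u}=\{v:\vec u\concat v\in T\}
\]
is asymptotic below $Y$. The closed set of infinite branches of $T$ is denoted by $[T]$.
\end{enumerate}
\end{defn}

A set which is asymptotic below $X$ contains vectors supported arbitrarily high, and is asymptotic below every $Y\preceq^*X$.

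\begin{lemma}\label{lem:tree}
II has a strategy in $G[\vec x,Y]$ for playing into $\A$ if and only if there is a $Y$-tree $T$ with stem $\vec x$ such that $[T]\subseteq\A$.
\end{lemma}

\begin{proof}
Given $T$, player II answers the move $X_k$ at the node $\vec u$ with the first vector in $T_{\vec u}\cap\langle X_k\rangle$.

Conversely, let $\tau$ be a strategy for playing into $\A$. We build $T$ level by level. To each node $\vec u$ we attach a finite sequence $p(\vec u)$ of moves of I against which $\tau$ produces $\vec u$, beginning with $p(\vec x)=\emptyset$. Put
\[
T_{\vec u}=\{\tau(p(\vec u)\concat Z):Z\preceq Y\},
\]
which is asymptotic below $Y$. For each $v\in T_{\vec u}$, choose a $Z$ yielding $v$ and let $p(\vec u\concat v)=p(\vec u)\concat Z$. Each level requires countably many choices, so $\DC$ suffices. Every branch of $T$ is an outcome of $\tau$.
\end{proof}

The next observation is not needed later, but it shows how our problem is related to that of Mathias.

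\begin{prop}\label{prop:Ramsey}
Let $\LA\subseteq[\N]^\infty$ and suppose that $\{Z:\{h(z_n):n\in\N\}\in\LA\}$ is strategically Ramsey. Then there is an infinite set whose infinite subsets lie either all inside or all outside $\LA$.
\end{prop}

\begin{proof}
Take $Y$ as in Definition \ref{def:SR}, with $\vec x$ empty. Suppose that (i) holds, with strategy $\sigma$. Choose $n_0<n_1<\cdots$ so that $y_{n_j}$ is supported above $\sigma(\vec u)$ for each subsequence $\vec u$ of $(y_{n_0},\ldots,y_{n_{j-1}})$. All infinite subsequences of $(y_{n_j})$ are outcomes of $\sigma$, so no infinite subset of $\{h(y_{n_j}):j\in\N\}$ is in $\LA$.

Suppose that (ii) holds, with tree $T$. For each $\vec u\in T$, the set $h[T_{\vec u}]$ contains all but finitely many of the numbers $h(y_n)$, since otherwise the span of a subsequence of $Y$ would miss $T_{\vec u}$. We can therefore choose $m_0<m_1<\cdots$ and nodes $\vec u_s\in T$, with $\vec u_\emptyset=\emptyset$, so that for each $s\subseteq\{m_0,\ldots,m_{j-1}\}$ the node $\vec u_{s\cup\{m_j\}}$ has the form $\vec u_s\concat v$ with $h(v)=m_j$. Then all infinite subsets of $\{m_j:j\in\N\}$ are in $\LA$.
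\end{proof}

\section{Full filters and Solovay's model}\label{sec:upper}

A \emph{filter} is a non-empty $\LF\subseteq\bb^\infty(E)$ which is $\preceq^*$-upward closed and in which any two members have a common $\preceq$-lower bound. A set of vectors is \emph{$\LF$-positive} if it meets $\langle X\rangle$ for all $X\in\LF$. The following is the definition of fullness from \cite[\S2]{Smythe}, for filters, restated in terms of complements.

\begin{defn}
A filter $\LF$ is \emph{full} if every $\LF$-positive set is asymptotic below some member of $\LF$.
\end{defn}

Full filters can be added generically \cite[Lemma 5.4]{Smythe}. Indeed, $(\bb^\infty(E),\preceq^*)$ is $\sigma$-closed, so it adds no new sets of vectors. For each set $D$ of vectors, there are densely many $X$ such that $D$ either misses $\langle X\rangle$ or is asymptotic below $X$. Hence the generic filter is full.

For the next two lemmas, let $M$ be a transitive model of $\ZFC$ which contains $E$ and has countably many reals. Let $\LF\in M$ be a full filter in the sense of $M$. Let $Y\in\bb^\infty(E)$ satisfy $Y\preceq^*X$ for all $X\in\LF$.

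\begin{defn}
\begin{enumerate}[label=\rm{(\alph*)}]
\item A \emph{guide} is a function $\rho:\bb^{<\infty}(E)\to\LF$ which belongs to $M$.
\item A finite or infinite block sequence $Z$ \emph{follows $\rho$ after $\vec u$} if $\vec u\sqsubseteq Z$ and $z_k\in\langle\rho(Z\restr k)\rangle$ whenever $|\vec u|\leq k<|Z|$.
\item An infinite block sequence is \emph{fast} if it follows each guide after some initial segment, which may depend on the guide.
\end{enumerate}
\end{defn}

Thus a guide is a strategy for I in the version of the Gowers game in which I's moves are restricted to $\LF$. Guides are coded by reals of $M$, so there are countably many of them.

\begin{lemma}\label{lem:I}
For each guide $\rho$ and each $\vec x$, player I has a strategy in $F[\vec x,Y]$ all of whose outcomes are fast and follow $\rho$ after $\vec x$.
\end{lemma}

\begin{proof}
Enumerate the guides as $\rho=\rho_0,\rho_1,\ldots$. In round $k$, if $\vec u$ is the sequence built so far, I plays an $n$ such that $Y/n\preceq\rho_j(\vec u)$ for all $j\leq k$.
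\end{proof}

The counterpart for II is the heart of Theorem \ref{thm:upper}. The rank argument in its proof is of a type familiar from the study of Laver and Hechler trees, cf.~\cite{GRSS}.

\begin{lemma}\label{lem:II}
Let $\P\in M$ be a forcing notion with largest element $1$, which has countably many subsets in $M$. Let $\dot Z\in M$ be a $\P$-name for a block sequence, and let $\vec x\in\bb^{<\infty}(E)$. Suppose that, in $M$,
\begin{enumerate}[label=\rm{(\arabic*)}]
\item $1$ forces that $\dot Z$ is fast, and
\item for each guide $\rho$, some condition forces that $\dot Z$ follows $\rho$ after $\vec x$.
\end{enumerate}
Then there is a $Y$-tree with stem $\vec x$, each branch of which equals $\dot Z^g$ for some $M$-generic filter $g\subseteq\P$.
\end{lemma}

\begin{proof}
We first work in $M$. Call a pair $(p,\vec u)$ \emph{viable} if for each guide $\rho$, some extension of $p$ forces that $\dot Z$ follows $\rho$ after $\vec u$. By (2), the pair $(1,\vec x)$ is viable.

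Let $(p,\vec u)$ be viable and let $\LD\subseteq\P$ be dense open. Let $R=R(p,\vec u,\LD)$ be the set of proper extensions $\vec w$ of $\vec u$ such that $(q,\vec w)$ is viable for some $q\leq p$ in $\LD$.

\begin{claim}
For each guide $\rho$, some member of $R$ follows $\rho$ after $\vec u$.
\end{claim}

\begin{proof}[Proof of claim]
Choose $q\leq p$ in $\LD$ forcing that $\dot Z$ follows $\rho$ after $\vec u$. Let $W$ be the set of finite proper extensions of $\vec u$ which follow $\rho$ after $\vec u$. Suppose that $(q,\vec w)$ is viable for no $\vec w\in W$. For each $\vec w\in W$, choose a guide $\rho_{\vec w}$ such that $q$ forces that $\dot Z$ does not follow $\rho_{\vec w}$ after $\vec w$. Since $\LF$ is a filter and a finite sequence has finitely many initial segments, there is a guide $\rho^*$ with
\[
\rho^*(\vec t\,)\preceq\rho_{\vec w}(\vec t\,)\quad\text{whenever $\vec w\in W$ and $\vec w\sqsubseteq\vec t$.}
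\]
Let $Z$ be the value of $\dot Z$ under a generic filter containing $q$. By (1), $Z$ follows $\rho^*$ after some initial segment $\vec w$, which we may take to be longer than $\vec u$. Then $\vec w\in W$, and $Z$ follows $\rho_{\vec w}$ after $\vec w$. This contradicts the choice of $\rho_{\vec w}$.
\end{proof}

Assign ranks to finite block sequences as follows. The members of $R$ have rank $0$. For $\alpha>0$, a sequence $\vec w$ which has no rank below $\alpha$ has rank $\alpha$ if
\[
\{v:\vec w\concat v\text{ has rank less than }\alpha\}\text{ is $\LF$-positive.}
\]
If $\vec w$ has no rank, then the set of $v$ for which $\vec w\concat v$ has a rank is not $\LF$-positive, so it misses $\langle\rho(\vec w)\rangle$ for some $\rho(\vec w)\in\LF$. Extend $\rho$ arbitrarily to a guide. If $\vec u$ had no rank, then by induction on length no sequence following $\rho$ after $\vec u$ would have a rank, contrary to the claim. So $\vec u$ has a rank, and this rank is positive because $\vec u\notin R$.

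We now leave $M$. Let $\LD_0,\LD_1,\ldots$ list the dense open subsets of $\P$ in $M$. The tree $T$ is built in stages, starting from $(p_0,\vec u_0)=(1,\vec x)$. Suppose that stage $n$ begins at a node $\vec u_n$ to which a condition $p_n$ is attached, with $(p_n,\vec u_n)$ viable. Use the ranks defined from $R(p_n,\vec u_n,\LD_n)$. The successors of a node $\vec w$ of positive rank are all the sequences $\vec w\concat v$ of smaller rank. When a node $\vec u_{n+1}$ of rank $0$ is reached, attach to it some $p_{n+1}\leq p_n$ in $\LD_n$ with $(p_{n+1},\vec u_{n+1})$ viable, and begin stage $n+1$ there.

Each set $T_{\vec w}$ belongs to $M$ and is $\LF$-positive. By fullness, $M$ satisfies that it is asymptotic below some $X\in\LF$. This is a $\bP^1_1$ statement, so it is true. As $Y\preceq^*X$, the set $T_{\vec w}$ is asymptotic below $Y$. Thus $T$ is a $Y$-tree.

Ranks decrease within each stage, so a branch $Z$ of $T$ passes through all stages. The conditions $p_n$ along it generate an $M$-generic filter $g$. Fix $k$. For large $n$, we have $|\vec u_n|\geq k$ and $p_n$ decides $\dot Z\restr k$. By viability, some extension of $p_n$ forces $\vec u_n\sqsubseteq\dot Z$, so the value decided is $Z\restr k$. Hence $\dot Z^g=Z$.
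\end{proof}

We recall the standard facts about the L\'evy collapse \cite{Solovay}, \cite[Chapter 26]{Jech}. Call $N\subseteq\V[H]$ \emph{small} if $N=\V[g]$, where $g\in\V[H]$ is $\V$-generic for a forcing of size less than $\kappa$. Every real of $\V[H]$ lies in a small model. If $N$ is small, then $\kappa$ is inaccessible in $N$ and $\V[H]$ is a $\Col(\omega,{<}\kappa)$-generic extension of $N$. In particular, the sets in $N$ of rank less than $\kappa$ are countable in $\V[H]$, and every real of $\V[H]$ lies in an extension of $N$, inside $\V[H]$, by a forcing of size less than $\kappa$. Such extensions of $N$ are again small.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Work in $\V[H]$. Let $\A$ be definable from reals and ordinals, and let $\vec x$ and $X$ be given. Choose a small model $N_0$ containing $E$, $X$ and the real parameters in the definition of $\A$. By the homogeneity of the collapse, there is a formula $\psi$, with parameters in $N_0$, such that
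\begin{equation}\label{eq:psi}
Z\in\A\iff N\models\psi(Z)
\end{equation}
for all small $N\supseteq N_0$ and all block sequences $Z\in N$.

Choose an $N_0$-generic filter $\LF$ for $(\bb^\infty(E),\preceq^*)^{N_0}$ with $X\in\LF$, and let $M=N_0[\LF]$. Then $M$ is small and $\LF$ is full in $M$. As $\LF$ is countable, it has a coinitial sequence $X=X_0\succeq X_1\succeq\cdots$. Picking $y_n\in\langle X_n\rangle$ with $y_n<y_{n+1}$ gives a $Y\preceq X$ which is $\preceq^*$-below every member of $\LF$. We show that this $Y$ satisfies Definition \ref{def:SR}.

Suppose first that for some guide $\rho$, no fast member of $\A$ follows $\rho$ after $\vec x$. Then the strategy of Lemma \ref{lem:I} plays into $\A^c$.

Otherwise, for each guide $\rho$ there is a fast $Z\in\A$ which follows $\rho$ after $\vec x$. This $Z$ lies in an extension of $M$ by a forcing of size less than $\kappa$. Apply \eqref{eq:psi} and restrict that forcing below a suitable condition. We find that $M$ satisfies the following: for each guide $\rho$ there are a forcing $\P_\rho$ of size less than $\kappa$ and a name $\dot Z_\rho$ such that $\P_\rho$ forces
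\[
\text{``$\dot Z_\rho$ is fast, follows $\rho$ after $\vec x$, and satisfies $\psi$.''}
\]
In $M$, choose such a pair for every $\rho$. Let $\P$ be the disjoint union of the $\P_\rho$, with a largest element added, and let $\dot Z$ be the name which agrees with $\dot Z_\rho$ on $\P_\rho$. There are fewer than $\kappa$ guides, so $\P$ has size less than $\kappa$ and Lemma \ref{lem:II} applies. Let $T$ be the resulting $Y$-tree. Each $Z\in[T]$ satisfies $\psi$ in a small model $M[g]$, so $Z\in\A$ by \eqref{eq:psi}. By Lemma \ref{lem:tree}, II has a strategy in $G[\vec x,Y]$ for playing into $\A$.

Finally, every set in $\L(\R)$ is definable from reals and ordinals. The witnesses found above, namely $Y$ together with either a strategy for I or a tree $T$, are coded by reals, and they retain their properties in $\L(\R)$.
\end{proof}

\section{Kernels, prediction and the lower bound}\label{sec:lower}

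In this section $\F$ is infinite, and we only use Definition \ref{def:SR} with $\vec x$ empty and $X=(e_n)$.

For a vector $v$, let $c(v)=0$ if the coefficient of $e_{h(v)}$ in $v$ is $1$, and let $c(v)=1$ otherwise. The map
\[
c:\bb^\infty(E)\to2^\N,\qquad c(Z)=(c(z_n))_{n\in\N},
\]
is continuous. For each vector $v$, fix scalar multiples $v^0$ and $v^1$ of $v$ with $c(v^j)=j$. By choosing between them, II can code any real without changing supports.

Let $\WO\subseteq2^\N$ be the usual set of codes for well-orderings, with $|w|$ the order type coded by $w$. We use the boundedness theorem: the order types coded by an analytic subset of $\WO$ are bounded below $\omega_1$ \cite[\S31.A]{Kechris}.

Fix an increasing sequence $(S_\alpha)_{\alpha<\omega_1}$ of countable subsets of $2^\N$, and let $S$ be its union. We will show that if certain sets defined from this sequence are strategically Ramsey, then $S$ is countable.

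Say that a linear functional $\phi:E\to\F$ \emph{almost vanishes} on $Z$ if $\phi(z_n)=0$ for all but finitely many $n$. Any finitely many functionals vanish on the span of some $Z\preceq Y$, whatever $Y$ is. This is because the span of any $k+1$ terms of $Y$ contains a vector in the kernels of $k$ given functionals.

\begin{lemma}\label{lem:kernels}
Let $(\phi_x)_{x\in S}$ be linear functionals on $E$, and let $\A$ be the set of all $Z$ such that
\[
c(Z)\in\WO\text{ and, for some $x\in S_{|c(Z)|}$, $\phi_x$ does not almost vanish on $Z$.}
\]
If $\A$ is strategically Ramsey, then there is a $Y$ on which $\phi_x$ almost vanishes for every $x\in S$.
\end{lemma}

\begin{proof}
Take $Y$ as in Definition \ref{def:SR}. Suppose that (ii) holds, so that $[T]\subseteq\A$ for some $Y$-tree $T$. The image of $[T]$ under $c$ is an analytic subset of $\WO$, so there is a $\beta<\omega_1$ with $|c(Z)|\leq\beta$ for all $Z\in[T]$. List the functionals $\phi_x$ for $x\in S_\beta$, together with the zero functional, as $\chi_0,\chi_1,\ldots$. Each $T_{\vec u}$ is asymptotic below $Y$, so it meets the common kernel of any finitely many functionals. Hence there is a branch $Z$ with $\chi_j(z_n)=0$ whenever $j\leq n$. But then $Z\notin\A$, a contradiction.

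So I has a strategy $\sigma$ in $F[Y]$ for playing into $\A^c$. Suppose that $\phi_x(y_n)\neq0$ for infinitely many $n$, where $x\in S_\alpha$. Take $w\in\WO$ with $|w|\geq\alpha$. In round $k$, let II answer $\sigma$ with $y_n^{w(k)}$, for some sufficiently large $n$ with $\phi_x(y_n)\neq0$. The outcome $Z$ has $c(Z)=w$ and $\phi_x(z_k)\neq0$ for all $k$. So $Z\in\A$, which is again a contradiction.
\end{proof}

A tree $U\subseteq2^{<\N}$ \emph{splits at $k$} if it contains both $s\concat0$ and $s\concat1$ for some $s$ of length $k$.

\begin{defn}
A set $N\subseteq\N$ is \emph{idle} if there is a sequence of trees $(U_j)_{j\in\N}$ such that $S\subseteq\bigcup_j[U_j]$ and no $U_j$ splits at any $k\in N$. We say that such a sequence \emph{witnesses} that $N$ is idle.
\end{defn}

The same sequence is then a witness for every subset of $N$. The complements of the idle sets form Raisonnier's filter for $S$, and the next lemma is his observation that this filter is proper when $S$ is uncountable \cite{Raisonnier}.

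\begin{lemma}\label{lem:proper}
If $N$ and $N'$ are idle and $N\cup N'$ is cofinite, then $S$ is countable.
\end{lemma}

\begin{proof}
Let $(U_j)$ and $(U'_l)$ be witnesses. Each tree $U_j\cap U'_l$ splits at only finitely many levels, so it has finitely many branches. These branches together cover $S$.
\end{proof}

We now come to the only step that needs $\F$ to be infinite. Fix an injection $\iota:2^{<\N}\to\F$. Given natural numbers $k_0<k_1<\cdots$, define functionals $\phi_x$, for $x\in2^\N$, by
\begin{equation}\label{eq:phi}
\phi_x(e_i)=\iota(x\restr k_{i+1}).
\end{equation}

\begin{lemma}\label{lem:predict}
If the functionals \eqref{eq:phi} almost vanish on $Y$ for all $x\in S$, then $\bigcup_{i\in I}[k_i,k_{i+1})$ is idle, where $I=\{h(y_n):n\in\N\}$.
\end{lemma}

\begin{proof}
For $m\in\N$ and a binary string $s$ of length $k_{h(y_m)}$, let
\[
C_{m,s}=\{x\in S:x\text{ extends }s\text{, and }\phi_x(y_n)=0\text{ for all }n\geq m\}.
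\]
These countably many sets cover $S$. Let $U_{m,s}$ be the tree of initial segments of members of $C_{m,s}$.

Suppose that $U_{m,s}$ splits at some $k\in[k_i,k_{i+1})$, where $i=h(y_n)$. Then there are $x,x'\in C_{m,s}$ whose first difference is at $k$. Both extend $s$, so $k\geq k_{h(y_m)}$, and therefore $n\geq m$. For $j<i$ we have $k_{j+1}\leq k$, so $\phi_x(e_j)=\phi_{x'}(e_j)$. Since $k<k_{i+1}$, we have $\phi_x(e_i)\neq\phi_{x'}(e_i)$. If $\lambda\neq0$ is the coefficient of $e_i$ in $y_n$, then
\[
0=\phi_x(y_n)-\phi_{x'}(y_n)=\lambda\bigl(\phi_x(e_i)-\phi_{x'}(e_i)\bigr)\neq0,
\]
a contradiction.
\end{proof}

It remains to turn an abundance of idle sets into a failure of the dichotomy. We adapt Mathias' construction of a non-Ramsey set from a filter \cite{Rare}, and we code the witnesses into the block sequence to keep the complexity low. Identify $2^\N$ recursively with the power set of $\N\times2^{<\N}$, so that every sequence of trees is coded by an element of $2^\N$. Put
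\[
N(Z)=\bigcup_{n\in\N}\bigl[h(z_{2n}),h(z_{2n+1})\bigr),
\]
and let
\[
\B=\{Z:c(Z)\text{ codes a sequence of trees witnessing that $N(Z)$ is idle}\}.
\]

\begin{lemma}\label{lem:final}
Suppose that for all $k_0<k_1<\cdots$ there is an infinite $I\subseteq\N$ such that $\bigcup_{i\in I}[k_i,k_{i+1})$ is idle. If $\B$ is strategically Ramsey, then $S$ is countable.
\end{lemma}

\begin{proof}
Take $Y$ as in Definition \ref{def:SR}. Suppose first that I has a strategy $\sigma$ in $F[Y]$ for playing into $\B^c$. For each $k$, there are only finitely many finite block sequences $\vec u$ which are supported below $k$ and whose terms have the form $y_n^j$. Let $b(k)\geq k$ bound $\sigma(\vec u)$ for all of them.

Put $k_0=0$. Given $k_i$, choose a term $v_i$ of $Y$ supported above $b(k_i)$. Then choose a term $w_i$ of $Y$ supported above $b(h(v_i)+1)$, and put $k_{i+1}=h(w_i)+1$. Let $I=\{i_0<i_1<\cdots\}$ be as in the hypothesis, and let $d\in2^\N$ code a witness that $\bigcup_{i\in I}[k_i,k_{i+1})$ is idle. By the choice of $b$, the sequence
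\[
Z=\bigl(v_{i_0}^{d(0)},\,w_{i_0}^{d(1)},\,v_{i_1}^{d(2)},\,w_{i_1}^{d(3)},\ldots\bigr)
\]
is an outcome of $\sigma$. Moreover, $c(Z)=d$ and $N(Z)\subseteq\bigcup_{i\in I}[k_i,k_{i+1})$. So $Z\in\B$, a contradiction.

Hence there is a $Y$-tree $T$ with $[T]\subseteq\B$. Every node of $T$ has successors supported arbitrarily high. We can therefore build branches $Z$ and $Z'$ such that
\[
h(z'_{2n})<h(z_{2n+1})\quad\text{and}\quad h(z_{2n+2})<h(z'_{2n+1})\quad\text{for all $n$,}
\]
by first choosing $z_0$ and then, for each $n$ in turn, $z'_{2n}$, $z_{2n+1}$, $z_{2n+2}$ and $z'_{2n+1}$. Each interval $[h(z_{2n+1}),h(z_{2n+2}))$ is contained in $N(Z')$, so $N(Z)\cup N(Z')$ is cofinite. Both sets are idle, since $Z,Z'\in\B$. By Lemma \ref{lem:proper}, $S$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemmas \ref{lem:kernels}, \ref{lem:predict} and \ref{lem:final}, $S$ is countable provided that the following sets are strategically Ramsey: the set $\B$ and, for each $k_0<k_1<\cdots$, the set $\A$ of Lemma \ref{lem:kernels} formed from the functionals \eqref{eq:phi}.

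(a) If $(x_\alpha)_{\alpha<\omega_1}$ were a sequence of distinct reals, then $S_\alpha=\{x_\beta:\beta<\alpha\}$ would give an uncountable $S$.

(b) Fix a real $a$ and let $S_\alpha=\L_\alpha[a]\cap2^\N$. By condensation, $S=\L[a]\cap2^\N$. We check that the sets $\A$ and $\B$ are $\bP^1_2$.

Well-foundedness and the hierarchy $\L_\alpha[a]$ are absolute for transitive models of a suitable finite fragment of $\ZF$. So the statement $Z\in\A$ is evaluated correctly by every countable such model which contains $Z$, $a$, $(k_i)$, $\iota$ and $\F$. Quantifying existentially or universally over codes for these models shows that $\A$ is $\bD^1_2$.

Next, $Z\in\B$ if and only if $c(Z)$ codes a sequence of trees $(U_j)$, none of which splits at a point of $N(Z)$, and
\[
\forall x\in2^\N\,\bigl(x\in\L[a]\to\exists j\ x\in[U_j]\bigr).
\]
The first two requirements are Borel. The third is $\bP^1_2$, because $\L[a]\cap2^\N$ is $\bS^1_2$.

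Thus $\L[a]\cap2^\N$ is countable for every real $a$. The last assertion follows in the usual way. By $\DC$, $\omega_1$ is regular, so it is regular in $\L$. If it were the successor in $\L$ of a countable ordinal, then a real $a$ coding that ordinal would satisfy $\omega_1^{\L[a]}=\omega_1$, and $\L[a]\cap2^\N$ would be uncountable. So $\omega_1$ is a regular limit cardinal in $\L$, and hence inaccessible there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
By Theorem \ref{thm:upper}, a model of (i) yields the model $\V[H]$ of (iii) and (iv), and the model $\L(\R)^{\V[H]}$ of (ii). By Theorem \ref{thm:lower}(b), the constructible universe of any model of (ii), (iii) or (iv) satisfies (i).
\end{proof}

\section{Block sequences in Banach spaces}\label{sec:Banach}

Let $B$ be a real or complex Banach space with a Schauder basis $(e_n)$, and let $K$ be the basis constant. Take $\F$ to be $\Q$ or $\Q(i)$ accordingly, and let $E$ be the $\F$-span of $(e_n)$. The notation $\langle Y\rangle$ continues to refer to the $\F$-span. Block sequences and block subsequences \emph{in $B$} may use arbitrary scalars.

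We write $\Delta>0$ for a sequence $\Delta=(\delta_k)$ of positive reals. If $\A$ is a set of normalized block sequences in $B$, then $\A_\Delta$ consists of the normalized block sequences $Z$ for which there is a $Z'\in\A$ with $\|z_k-z'_k\|\leq\delta_k$ for all $k$. The game $G^*[Y]$ is the Gowers game played with normalized block subsequences of $Y$ in $B$ and with unit vectors. Let $\nu(v)=v/\|v\|$, and apply $\nu$ to sequences termwise.

The following passage from the exact dichotomy to the approximate one is essentially Rosendal's \cite{Rosendal}. We include it to make clear that it uses no definability assumption.

\begin{prop}\label{prop:approx}
Let $\A$ be a set of normalized block sequences in $B$ and let $\Delta>0$. If
\[
\A'=\{Z\in\bb^\infty(E):\nu(Z)\in\A_{\Delta/2}\}
\]
is strategically Ramsey, then $\A$ and $\Delta$ satisfy the conclusion of Theorem \ref{thm:Gowers}.
\end{prop}

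\begin{proof}
Take $Y\in\bb^\infty(E)$ as in Definition \ref{def:SR} for $\A'$, with $\vec x$ empty.

Suppose that $\sigma$ is a strategy for I in $F[Y]$ for playing into $(\A')^c$. For $k\in\N$ and finite non-empty $s\subseteq\N$, choose a finite set $C(k,s)$ of vectors in the $\F$-span of $(y_i)_{i\in s}$ whose normalizations are $\delta_k/2$-dense in the unit sphere of the span of $(y_i)_{i\in s}$ in $B$. Choose $i_0<i_1<\cdots$ so that $y_{i_j}$ is supported above $\sigma(u_0,\ldots,u_{k-1})$ whenever $k\geq0$ and $u_l\in C(l,s_l)$ for successive subsets $s_0<\cdots<s_{k-1}$ of $\{i_0,\ldots,i_{j-1}\}$. This is a finite requirement for each $j$.

Let $Z$ be a normalized block subsequence of $(y_{i_j})$ in $B$. Let $s_k$ be the set of $i$ for which $y_i$ occurs in $z_k$, and pick $u_k\in C(k,s_k)$ with $\|z_k-\nu(u_k)\|\leq\delta_k/2$. Then $(u_k)$ is an outcome of $\sigma$, so $(\nu(u_k))\notin\A_{\Delta/2}$. It follows that $Z\notin\A$. Thus $(\nu(y_{i_j}))$ satisfies (i) of Theorem \ref{thm:Gowers}.

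Now suppose that $T$ is a $Y$-tree with $[T]\subseteq\A'$. Player II will play $G^*[\nu(Y)]$ while following a branch of $T$. Suppose that in round $k$ the node $\vec u$ has been reached and I plays $(x_n)$. Let $\varepsilon=\delta_k/8K$. For each $n$, let $x'_n$ be the first vector in $\langle Y\rangle$ which has the same support as $x_n$ and satisfies $\|x_n-x'_n\|\leq\varepsilon2^{-n-1}$. Then $(x'_n)\preceq Y$, so $T_{\vec u}$ meets $\langle(x'_n)\rangle$. Let $v'=\sum_na_nx'_n$ be the first vector in this intersection and put $v=\sum_na_nx_n$. Since $|a_n|\leq2K\|v\|$, we have $\|v-v'\|\leq2K\varepsilon\|v\|$, and hence
\[
\|\nu(v)-\nu(v')\|\leq\frac{2\|v-v'\|}{\|v\|}\leq\frac{\delta_k}{2}.
\]
Player II plays $\nu(v)$, which has the same support as $v'$, and moves to the node $\vec u\concat v'$. The outcome is within $\Delta/2$ of the normalization of a branch of $T$, so it lies in $\A_\Delta$.
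\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gowers}]
Apply Proposition \ref{prop:approx} in $\L(\R)^{\V[H]}$, where $\A'$ is strategically Ramsey by Theorem \ref{thm:upper}.
\end{proof}

\section{Further questions}\label{sec:last}

By Proposition \ref{prop:Ramsey}, the statement whose strength we have computed implies the Ramsey property of all sets. Our argument does not give a lower bound for the latter, and there is a concrete obstacle. The first half of the proof obtains the hypothesis of Lemma \ref{lem:final}, for $S=\L\cap2^\N$, from the dichotomy for $\bD^1_2$ sets. That hypothesis fails in any extension of $\L$ with the Laver property.

To see this, take $(k_i)\in\L$ with $k_{i+1}>2k_i+2i$, and suppose that $(U_j)$ witnesses that $\bigcup_{i\in I}[k_i,k_{i+1})$ is idle, with $I$ infinite. For $i\in I$, the trees $U_0,\ldots,U_i$ together have at most $(i+1)2^{k_i}$ nodes of length $k_{i+1}$. The Laver property gives a sequence in $\L$ which, for each $i$, lists at most $2^i$ candidates of this size for that set of nodes. The candidates contain fewer than $2^{k_{i+1}-k_i}$ strings in all. So some $x\in\L\cap2^\N$ differs from all of them on $[k_i,k_{i+1})$, for every $i$, and $x$ is a branch of no $U_j$.

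A countable support iteration of Mathias forcing over $\L$, of length $\omega_1$, has the Laver property \cite{BJ} and makes all $\bS^1_2$ sets Ramsey \cite{IS}. So the Ramsey property of $\bS^1_2$ sets does not imply that $\bD^1_2$ sets of block sequences over $\Q$ are strategically Ramsey.

Theorem \ref{thm:upper} and Lemma \ref{lem:kernels} remain valid over any finite field with more than two elements. Lemma \ref{lem:predict} has no such analogue, since one equation over a finite field determines only boundedly many bits.

\begin{ques}
Let $\F$ be finite with $|\F|>2$. If all sets of block sequences in $E$ are strategically Ramsey, must $\omega_1$ be inaccessible in $\L$?
\end{ques}

The compactness of finite-dimensional spheres causes a similar difficulty for the approximate dichotomy.

\begin{ques}
Is there a Banach space for which the conclusion of Theorem \ref{thm:Gowers}, for all $\A$ and $\Delta$, implies that $\omega_1$ is inaccessible in $\L$? Is $\ell^2$ such a space?
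\end{ques}

\end{document}
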